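\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{warning}[thm]{Warning}
\newtheorem{remark}[thm]{Remark}

\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wu}{\mathrm{wu}}
\newcommand{\Dop}{\simp^{\op}}
\newcommand{\Dinj}{\simp_{\mathrm{inj}}}
\newcommand{\Dinjop}{\simp^{\op}_{\mathrm{inj}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tinj}{\T_{\mathrm{inj}}}
\newcommand{\Z}{\mathbb{Z}}
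\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Stiff}{Stiff}
\DeclareMathOperator{\WU}{WU}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator*{\colim}{colim}

\title{Degeneracies, Idempotents, and Higher Segal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a semi-simplicial or semi-dendroidal space has a
  contractible space of degeneracy structures as soon as each object
  lies on an invertible arrow; no Segal or Kan condition is needed. From
  this we determine exactly which higher Segal conditions make ``having
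  identities'' a property, and obtain pointwise criteria for the
  existence of identities in $2$-Segal spaces, $\infty$-operads, and
  $(\infty,n)$-categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A semigroup has at most one unit, and for the same reason the
degeneracies in the nerve of a category can be read off from its face
maps. In homotopy theory degeneracies involve an infinite amount of
coherence data, while in geometric examples it is often only the face
maps that are easy to write down. One therefore wants to know on which
simplicial objects the forgetful functor to semi-simplicial objects is
the inclusion of a subcategory, so that ``having identities'' is a
property.

Lurie \cite[\S 5.4.3]{HA} proved a result of this kind for associative
algebras, and Harpaz \cite{Har} for complete Segal spaces. The
strongest such statement known to us is due to Haugseng
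\cite[Theorems 1.1 and 4.14]{Hau}, who treats category objects in any
$\infty$-category with finite limits and, by iteration, $n$-fold Segal
spaces. His criterion asks for a \emph{quasi-unit}, that is, a morphism
$X_0 \to X_1$ satisfying the unit laws up to homotopy. There are
related results with inner horn fillers in place of the Segal
condition, by Steimle \cite{Ste} and Tanaka \cite{Tan} for sets and by
Oldervoll \cite{Old} for spaces; in that setting it is the resulting
$\infty$-category that is unique, and not the degeneracies. In all of
this work two adjacent arrows are assumed to have a composite.

Our aim is to remove this assumption. Let $X$ be an arbitrary
semi-simplicial space. We call an arrow $e \colon x \to y$, meaning a
point of $X_1$, \emph{invertible} if for all $0 \leq i \leq n$ the maps
\[ X_n \times_{X_0} \{x\} \xleftarrow{\ d_{i+1}\ } X_{n+1} \times_{X_1} \{e\}
   \xrightarrow{\ d_i\ } X_n \times_{X_0} \{y\} \]
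are equivalences; here the fibres are taken at the vertex $i$ and at the
edge $(i,i+1)$. A morphism $f \colon X \to X'$ is \emph{weakly unital}
if each point of $X_0$ is the source or target of an arrow $e$ such that
$f(e)$ is invertible, and $X$ is weakly unital if $\id_X$ is. These
conditions concern one point at a time, and involve neither continuity
nor unit laws. On the other side, a simplicial space $Y$ is called
\emph{stiff} \cite[\S 4]{GKT} if every degeneracy
$s_i \colon Y_n \to Y_{n+1}$ is the base change of
$s_0 \colon Y_0 \to Y_1$ along the edge $(i,i+1)$. Segal spaces are
stiff, and so are $2$-Segal spaces and all simplicial subsets of nerves
of categories.

\begin{thm}\label{thm:A}
  Forgetting degeneracies gives an equivalence
  \[ \Stiff_{\simp}(\cS) \isoto \WU_{\simp}(\cS) \]
  between stiff simplicial spaces and the $\infty$-category of weakly
  unital semi-simplicial spaces and weakly unital morphisms. If $X$ is
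  weakly unital, then the space of all extensions of $X$ to a simplicial
  space is contractible.
\end{thm}

We prove this in Section~\ref{sec:main}, along with the same statement
for dendroidal spaces and a version for diagrams in an arbitrary
$\infty$-category. In particular, having identities is a property of a
non-unital $2$-Segal object and of a non-unital $\infty$-operad. The
proof does not use the theorems of Lurie and Haugseng. Instead we find
the extension of $X$ inside its right Kan extension to $\Dop$, whose
objects are the coherent idempotents of $X$, by keeping only the
invertible ones. Both ingredients have precedents: Harpaz works with a
marked right Kan extension, and the description of identities as
idempotent equivalences occurs in \cite{JK}, \cite{Ste} and \cite{Kra}.

The Segal and $2$-Segal conditions are the beginning of the hierarchy of
lower and upper $d$-Segal conditions of Dyckerhoff and Kapranov
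\cite{DK,Pog}. Most of these do not imply stiffness. By combining
Theorem~\ref{thm:A} with a descent argument for path spaces, we can
nevertheless settle the question for the whole hierarchy in
Section~\ref{sec:higher}:

\begin{thm}\label{thm:B}
  Fix $d \geq 1$ and either the lower or the upper $d$-Segal condition.
  The following are equivalent:
  \begin{enumerate}[(i)]
  \item The condition is lower with $d \leq 2$, or upper with $d \leq 3$.
  \item For every $\infty$-category $\cC$ with finite limits, forgetting
    degeneracies identifies the simplicial objects of $\cC$ that satisfy
    the condition with a subcategory of the semi-simplicial objects.
  \item Statement \textup{(ii)} holds when $\cC$ is the category of sets.
  \end{enumerate}
\end{thm}

We also describe the subcategory in the positive cases. A twisted form
of our counterexample shows that a quasi-unital inner Kan space need not
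admit any degeneracies, which answers a question left open in
\cite[\S 1]{Old}. Finally, in Section~\ref{sec:nfold} we return to
$(\infty,n)$-categories and replace Haugseng's quasi-units by a
pointwise condition:\footnote{Remark~\ref{rmk:compare} compares this
  statement with \cite{Hau}, \cite{Har} and \cite{Kra}.}

\begin{thm}\label{thm:C}
  For $1 \leq n \leq \infty$, the $\infty$-category of $n$-fold Segal
  spaces is equivalent to the following subcategory of non-unital
  $n$-fold Segal spaces. Its objects are those $X$ such that each object
  of each non-unital Segal space $X_{k_1,\ldots,k_{i-1},\bullet,k_{i+1},\ldots}$
  is the source or target of an equivalence, and the face maps between
  these preserve equivalences. Its morphisms are those that preserve
  equivalences in all of these non-unital Segal spaces.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Here we fix notation that covers simplices and trees at the same time,
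and compute the right Kan extension used in the next section.

\begin{notation}
  We write $\cS$ for the $\infty$-category of spaces and
  $\cP(\mathcal{I}) := \Fun(\mathcal{I}^{\op},\cS)$. A \emph{subspace}
  is a union of components. A functor $F$ is a \emph{subcategory
    inclusion} if it gives monomorphisms on mapping spaces and every
  equivalence $Fa \simeq Fb$ lifts to an equivalence $a \simeq b$; it
  is then an equivalence onto a subcategory, its \emph{image}. This class
  of functors is stable under base change and under
  $\Fun(\mathcal{I},-)$.
\end{notation}

\begin{notation}
  Let $\T$ be either the simplex category $\simp$ or the category $\Om$
  of trees \cite{MW}, which contains $\simp$ as the linear trees. A
  \emph{colour} of $S \in \T$ is a map $[0] \to S$, so a vertex of a
  simplex or an edge of a tree, and $C(S)$ is the set of colours. Let
  $j \colon \Tinj \to \T$ be the inclusion of the wide subcategory of
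  maps that are injective on colours. Restriction
  $j^* \colon \cP(\T) \to \cP(\Tinj)$ is conservative and has a right
  adjoint $j_*$. For a presheaf $X$ on $\T$ or $\Tinj$ we put
  $X_k := X([k])$, and call the points of $X_0$ and $X_1$ \emph{objects}
  and \emph{arrows}. The objects and arrows of $\sigma \in X_k$ are
  written $\sigma_p$ and $\sigma_{p,q}$.
\end{notation}

\begin{defn}
  For $S \in \T$ and $\bk = ([k_c])_{c} \in \simp^{C(S)}$, let $S[\bk]$
  be the result of replacing each colour $c$ by the chain of colours
  $[k_c]$. Thus $[n][\bk]$ is the join $[k_0] \star \cdots \star [k_n]$,
  while in a tree we insert $k_c$ unary vertices in the edge $c$. There
  are evident maps $[k_c] \to S[\bk] \to S$. If $k_c = k$ and all other
  entries are $0$, we write $S_c[k]$ for $S[\bk]$.
\end{defn}

\begin{remark}\label{rmk:lifts}
  For $f \colon S' \to S$ in $\T$, each set $f^{-1}(c)$ is a possibly
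  empty chain, and lifts of $f$ to $S[\bk]$ correspond to families of
  monotone maps $f^{-1}(c) \to [k_c]$. For $\simp$ this is clear. For
  $\Om$, the map $f$ is a composite of degeneracies followed by an
  injection, so its fibres are chains of edges joined by unary vertices.
  A function on edges is a morphism when it takes the inputs and output
  of each vertex to the leaves and root of a subtree. For a lift of $f$,
  this means monotonicity at the vertices collapsed by $f$, and is
  automatic at the others. In particular, $S[\bk]$ and the maps
  $[k_c] \to S[\bk] \to S$ are functorial in $\bk$.
\end{remark}

\begin{remark}\label{rmk:limits}
  The inclusion $\Dinjop \to \Dop$ is cofinal
  \cite[Lemma 6.5.3.7]{HTT}, so $\Dinj$ and its finite powers are weakly
  contractible. We use this as follows. Let $F \to G$ be a map of
  diagrams of spaces indexed by a weakly contractible category, let
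  $u \in \lim G$, and let $F_u(i)$ be the fibre of $F(i) \to G(i)$ at
  $u_i$. The fibre of $\lim F \to \lim G$ at $u$ is $\lim F_u$. If $F_u$
  inverts all morphisms, it is constant, and this fibre projects by an
  equivalence to each $F_u(i)$.
\end{remark}

\begin{lemma}\label{lem:RKE}
  For $X \in \cP(\Tinj)$ the maps $S[\bk] \to S$ induce an equivalence
  \[ (j_*X)(S) \isoto \lim_{\bk \in (\Dinjop)^{C(S)}} X(S[\bk]). \]
  In these terms the counit $(j_*X)(S) \to X(S)$ is the projection to
  $\bk = \mathbf{0}$, and the restriction
  $(j_*X)(S) \to \prod_{c} (j_*X)_0$ to the colours is the limit of the
  maps $X(S[\bk]) \to \prod_c X_{k_c}$.
\end{lemma}
\begin{proof}
  Since $(j_*X)(S) \simeq \Map(j^*\Hom_{\T}(-,S),X)$, it is enough to
  see that
  \[ \colim_{\bk \in \Dinj^{C(S)}} \Hom_{\Tinj}(S',S[\bk]) \to \Hom_{\T}(S',S) \]
  is an equivalence in $\cS$ for every $S'$. By Remark~\ref{rmk:lifts}
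  its fibre at $f$ is
  \[ \prod_{c \in C(S)} \colim_{[k] \in \Dinj} \Inj(f^{-1}(c),[k]), \]
  where $\Inj$ denotes monotone injections. If $f^{-1}(c)$ is non-empty,
  the factor at $c$ is the colimit of a corepresentable functor, and
  otherwise it is the classifying space of $\Dinj$. Both are
  contractible. The last assertions hold because
  $S[\mathbf{0}] \to S$ is the identity and $[k_c] \to S[\bk] \to S$
  factors through $c \colon [0] \to S$.
\end{proof}

\begin{defn}
  Let $\cC$ be an $\infty$-category. A functor
  $Y \colon \T^{\op} \to \cC$ is \emph{stiff} if for all $S \in \T$ and
  $c \in C(S)$ the square
  \[
    \begin{tikzcd}
      Y(S) \arrow{r} \arrow{d} & Y(S_c[1]) \arrow{d} \\
      Y_0 \arrow{r}{s_0} & Y_1
    \end{tikzcd}
  \]
  is cartesian. These functors span a full subcategory
  $\Stiff_{\T}(\cC)$ of $\Fun(\T^{\op},\cC)$.
\end{defn}

\begin{remark}\label{rmk:stiffex}
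  A colour $c$ cuts $S$ into a part $S'$ that ends at $c$ and a part
  $S''$ that follows $c$. A contravariant functor $Y$ on $\T$ or $\Tinj$
  is \emph{Segal} if always $Y(S) \isoto Y(S') \times_{Y_0} Y(S'')$.
  For $\simp$ this gives category objects, and for $\Om$ dendroidal
  Segal objects \cite{CM}. A Segal functor on $\T$ is stiff, as one sees
  by taking $k = 0,1$ in
  \begin{equation}\label{eq:cut}
    Y(S_c[k]) \simeq Y(S') \times_{Y_0} Y_k \times_{Y_0} Y(S'').
  \end{equation}
  A simplicial or semi-simplicial object $Y$ is \emph{$2$-Segal} if
  \[ Y_n \isoto Y_{\{0,\ldots,p,q,\ldots,n\}} \times_{Y_{\{p,q\}}} Y_{\{p,\ldots,q\}} \]
  for all $0 \leq p < q \leq n$. The main theorem of \cite{FGKPW} says
  that every $2$-Segal simplicial space is stiff (``unital'' in the
  terminology used there). The same then holds in any $\cC$, by applying
  the functors $\Map(A,-)$.
\end{remark}

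\begin{remark}\label{rmk:yoneda}
  Suppose $j^*$ is a subcategory inclusion on a full subcategory
  $\mathcal{A} \subseteq \cP(\T)$, with image $\mathcal{B}$, and let
  $\cC$ be any $\infty$-category (small, after enlarging the universe).
  The Yoneda embedding identifies $\Fun(\T^{\op},\cC)$ with the
  levelwise representable objects of $\Fun(\cC^{\op},\cP(\T))$, and
  levelwise representability can be tested on $\Tinj$. By base change,
  $j^*$ is therefore a subcategory inclusion on those
  $Y \colon \T^{\op} \to \cC$ with $\Map(A,Y) \in \mathcal{A}$ for all
  $A \in \cC$. Its image consists of the objects and morphisms that the
  Yoneda embedding takes into $\Fun(\cC^{\op},\mathcal{B})$.
\end{remark}

\section{Degeneracies as Invertible Idempotents}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:A} for both choices
of $\T$. We first show that invertible arrows can be composed and
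cancelled, even if no other arrows can, and use this to attach a unique
invertible idempotent to each of their endpoints. Until
Proposition~\ref{prop:counit}, $X$ is an arbitrary object of
$\cP(\Tinj)$.

\begin{defn}
  For $S \in \T$, $c \in C(S)$ and $\sigma \in X_k$, let
  $L_{S,c}(\sigma)$ be the fibre of $X(S_c[k]) \to X_k$ at $\sigma$. It
  maps to $L_{S,c}(\tau)$ for each face $\tau$ of $\sigma$. An arrow
  $e \colon x \to y$ is \emph{invertible} if both maps
  \[ L_{S,c}(x) \leftarrow L_{S,c}(e) \to L_{S,c}(y) \]
  are equivalences for all $(S,c)$. We write
  $X_0^{\mathrm{u}} \subseteq X_0$ for the subspace of sources and
  targets of invertible arrows. Weakly unital objects and morphisms of
  $\cP(\Tinj)$ are defined as in the introduction; thus $X$ is weakly
  unital when $X_0^{\mathrm{u}} = X_0$.
\end{defn}

\begin{remark}\label{rmk:invSegal}
  If $X$ is Segal, then \eqref{eq:cut} gives
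  $L_{S,c}(e) \simeq L_{S',c}(x) \times L_{S'',c}(y)$, and the two maps
  above compose $e$ with the adjacent arrow or operation of $S''$ and
  $S'$, respectively. Hence $e$ is invertible precisely when it is an
  \emph{equivalence}, meaning that composition with $e$ on either side
  gives equivalences of all spaces of arrows or operations.

  For a $2$-Segal semi-simplicial space it is enough to test the two
  colours of $S = [1]$, so that invertibility only involves $X_0$, $X_1$
  and $X_2$. Indeed, each map in the definition deletes an endpoint of
  $e$ from a polygon, and cutting off the triangle at this vertex
  exhibits the map as a base change of one for $S = [1]$.
\end{remark}

\begin{lemma}\label{lem:contract}
  Let $\bk' \to \bk$ be a morphism of $\Dinj^{C(S)}$ that is the
  identity away from $c$, and at $c$ is a map
  $\delta \colon [k-1] \to [k]$ omitting $p$ or $p+1$, where
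  $0 \leq p < k$. If $\sigma \in X_k$ and $\sigma_{p,p+1}$ is
  invertible, then
  \[ X(S[\bk]) \times_{X_k} \{\sigma\} \to
     X(S[\bk']) \times_{X_{k-1}} \{\delta^*\sigma\} \]
  is an equivalence.
\end{lemma}
\begin{proof}
  Regard $p \in [k-1]$ as a colour of $S[\bk']$. Then
  $S[\bk] = (S[\bk'])_p[1]$ and $[k] = [k-1]_p[1]$, and one of the two
  maps $[0] \to [1]$ induces the vertical maps in
  \[
    \begin{tikzcd}
      X(S[\bk]) \arrow{r} \arrow{d} & X_k \arrow{r} \arrow{d}{\delta^*} & X_1 \arrow{d} \\
      X(S[\bk']) \arrow{r} & X_{k-1} \arrow{r} & X_0.
    \end{tikzcd}
  \]
  Restrict the top row to the components lying over invertible arrows.
  The right square and the composite square are then cartesian by the
  definition of invertibility, and hence so is the left square.
\end{proof}

\begin{lemma}\label{lem:2of3}
  If two of the three arrows of $\sigma \in X_2$ are invertible, so is
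  the third.
\end{lemma}
\begin{proof}
  Write $L = L_{S,c}$. It suffices to show that $L(\sigma) \to L(\tau)$
  is an equivalence for all faces $\tau$ of $\sigma$. One of
  $\sigma_{0,1}$ and $\sigma_{1,2}$ is invertible; we treat the first
  case, as the second is symmetric. By Lemma~\ref{lem:contract} the
  claim holds for $\tau = \sigma_{0,2}$ and $\tau = \sigma_{1,2}$. One
  of these arrows, say $\sigma_{p,2}$, is invertible, so the claim holds
  for $\sigma_p$ and $\sigma_2$. Since $\sigma_{0,1}$ is invertible, the
  claim for $\sigma_p$ implies it for $\sigma_{0,1}$, and then for
  $\sigma_{1-p}$.
\end{proof}

\begin{defn}
  A \emph{coherent idempotent} in $X$ is a point $u = (u_k)$ of
  $(j_*X)_0 \simeq \lim_{[k] \in \Dinjop} X_k$. Let $\Un(X)$ be the
  subspace of those $u$ for which $u_1$ is invertible. Let
  $UX \subseteq j_*X$ be the subpresheaf on $\T$ consisting of the
  points whose restriction to every colour lies in $\Un(X)$.
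\end{defn}

\begin{propn}\label{prop:units}
  The map $u \mapsto u_0$ is an equivalence
  $\Un(X) \isoto X_0^{\mathrm{u}}$.
\end{propn}
\begin{proof}
  Let $G$ be the semi-simplicial space with $G_0 = X_0^{\mathrm{u}}$ and
  with $G_k \subseteq X_k$, for $k > 0$, the subspace of simplices all
  of whose arrows are invertible. Then $\Un(X) \simeq \lim G$, and we
  must show that $\lim G \to G_0$ is an equivalence. If
  $\sigma_{p,p+1}$ is invertible, then by Lemma~\ref{lem:2of3} the
  simplices $\sigma$, $d_p\sigma$ and $d_{p+1}\sigma$ all lie in $G$ as
  soon as one of them does. The equivalences in the definition of
  invertibility therefore restrict to $G$, so every arrow of $G$ is
  invertible in $G$. From now on we form the spaces $L_{[n],p}$ in $G$.

  Define a semi-simplicial space $Q$ by $Q_k := G([0] \star [k])$. By
  Lemma~\ref{lem:contract} for $G$, all face maps induce equivalences on
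  the fibres of the projection $Q \to G$. Remark~\ref{rmk:limits} thus
  gives a cartesian square
  \[
    \begin{tikzcd}
      \lim Q \arrow{r} \arrow{d} & Q_0 = G_1 \arrow{d}{d_0} \\
      \lim G \arrow{r} & G_0.
    \end{tikzcd}
  \]
  The map $d_0$ is surjective on components. Indeed, every object of $G$
  is a source or a target, and if $e \colon x \to y$ is an arrow then
  $L_{[1],1}(x) \simeq L_{[1],1}(y)$ is non-empty, so $x$ is also a
  target. It is therefore enough to prove that $\lim Q \to Q_0$ is an
  equivalence.

  Restriction to the first vertex of $[0] \star [k]$ maps $Q$ to the
  constant diagram at $G_0$, whose limit is $G_0$. So we may replace $Q$
  by its fibre $Q^x$ at a point $x \in G_0$. For $k \geq 1$ consider
  \[ Q^x_k \to Q^x_0 \times Q^x_{k-1}, \qquad
     \sigma \mapsto (\sigma_{0,1}, d_1\sigma), \]
  where we view $\sigma$ as a point of $G_{k+1}$. On fibres over
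  $e \in Q^x_0$ this is the equivalence
  $L_{[k],0}(e) \to L_{[k],0}(x)$. By induction the vertex maps of $Q^x$
  give equivalences $Q^x_k \simeq (Q^x_0)^{k+1}$. This says that $Q^x$
  is right Kan extended along $\{[0]\} \to \Dinjop$, whence
  $\lim Q^x \isoto Q^x_0$.
\end{proof}

\begin{propn}\label{prop:counit}
  The counit restricts to an equivalence from $(UX)(S)$ to the subspace
  of points of $X(S)$ all of whose objects lie in $X_0^{\mathrm{u}}$. In
  particular, if $X$ is weakly unital then $j^*UX \isoto X$.
\end{propn}
\begin{proof}
  By Proposition~\ref{prop:units} it suffices to show that the square
  \[
    \begin{tikzcd}
      (UX)(S) \arrow{r} \arrow{d} & X(S) \arrow{d} \\
      \Un(X)^{C(S)} \arrow{r} & X_0^{C(S)}
    \end{tikzcd}
  \]
  is cartesian. Fix a point $(u^c)_c$ of $\Un(X)^{C(S)}$, and let
  $F(\bk)$ be the fibre of $X(S[\bk]) \to \prod_c X_{k_c}$ at
  $(u^c_{k_c})_c$. By Lemma~\ref{lem:RKE}, the induced map on vertical
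  fibres is the projection $\lim F \to F(\mathbf{0})$. Every arrow of
  the simplex $u^c_k$ is equivalent to $u^c_1$, and so is invertible.
  Hence $F$ inverts all the morphisms considered in
  Lemma~\ref{lem:contract}: the equivalence there lies over
  $\prod_{c' \neq c} X_{k_{c'}}$, and we pass to fibres. These morphisms
  generate $\Dinj^{C(S)}$, so we conclude by Remark~\ref{rmk:limits}.
\end{proof}

\begin{lemma}\label{lem:stiff}
  Let $Y \in \cP(\T)$.
  \begin{enumerate}[(i)]
  \item A morphism $f \colon j^*Y \to X$ is weakly unital if and only if
    $f(s_0y)$ is invertible for every $y \in Y_0$.
  \item $Y$ is stiff if and only if $j^*Y$ is weakly unital.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The condition in (i) is clearly sufficient. Conversely, suppose $y$ is
  the source or target of $e$ and $f(e)$ is invertible. Then $s_0e$ or
  $s_1e$ is a $2$-simplex with arrows $e$, $e$ and $s_0y$, and we apply
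  Lemma~\ref{lem:2of3} to its image.

  Stiffness means that all the maps $L_{S,c}(y) \to L_{S,c}(s_0y)$
  induced by degeneracies are equivalences. Such a map is a section of
  both face maps $L_{S,c}(s_0y) \to L_{S,c}(y)$, so $Y$ is stiff exactly
  when every $s_0y$ is invertible. Now (ii) is the case $f = \id$ of
  (i).
\end{proof}

\begin{thm}\label{thm:main}\leavevmode
  \begin{enumerate}[(i)]
  \item If $Y \in \cP(\T)$ is stiff and $Z \in \cP(\T)$ is arbitrary,
    then
    \[ \Map(Z,Y) \to \Map(j^*Z,j^*Y) \]
    is the inclusion of the subspace of weakly unital morphisms.
  \item If $X \in \cP(\Tinj)$ is weakly unital, then the space of
    extensions of $X$ to $\T$ is contractible, and the extension is
    stiff.
  \end{enumerate}
  Hence the weakly unital objects and morphisms form a subcategory
  $\WU_{\T}(\cS)$ of $\cP(\Tinj)$, and $j^*$ restricts to an equivalence
  $\Stiff_{\T}(\cS) \isoto \WU_{\T}(\cS)$.
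\end{thm}
\begin{proof}
  The adjoint $Z \to j_*X$ of a morphism $f \colon j^*Z \to X$ takes
  $z \in Z_0$ to a coherent idempotent with arrow $f(s_0z)$. By
  Lemma~\ref{lem:stiff}(i), it thus factors through $UX$ precisely when
  $f$ is weakly unital.

  If $Y$ is stiff, it follows that the unit $Y \to j_*j^*Y$ factors
  through a map $\eta \colon Y \to Uj^*Y$. By the triangle identity,
  $j^*\eta$ is a section of the equivalence $j^*Uj^*Y \to j^*Y$ of
  Proposition~\ref{prop:counit}. As $j^*$ is conservative, $\eta$ is an
  equivalence. The map in (i) is therefore the inclusion
  \[ \Map(Z,Uj^*Y) \subseteq \Map(Z,j_*j^*Y) \simeq \Map(j^*Z,j^*Y), \]
  whose image we have just determined.

  If $X$ is weakly unital, then $UX$ is an extension of $X$ by
  Proposition~\ref{prop:counit}, and it is stiff by
  Lemma~\ref{lem:stiff}(ii). For any other extension $Z$, the given
  equivalence $j^*Z \simeq X \simeq j^*UX$ is weakly unital. By (i) it
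  has a contractible space of lifts $Z \to UX$, and these are
  equivalences since $j^*$ is conservative. This proves (ii).
\end{proof}

In a general $\infty$-category we have to use generalized points:

\begin{defn}
  Let $\cC$ be an $\infty$-category and $X \colon \Tinj^{\op} \to \cC$ a
  functor. A morphism $A \to X_1$ is \emph{invertible} if its composite
  with any $A' \to A$ is an invertible arrow of $\Map(A',X)$. A morphism
  $f \colon X \to X'$ is \emph{weakly unital} if
  $d_1 \colon X_1 \to X_0$ has a section $u$ such that $f_1u$ is
  invertible, and $X$ is weakly unital if $\id_X$ is.
\end{defn}

\begin{cor}\label{cor:general}
  For any $\infty$-category $\cC$, the weakly unital objects and
  morphisms form a subcategory $\WU_{\T}(\cC)$ of
  $\Fun(\Tinj^{\op},\cC)$, and $j^*$ restricts to an equivalence
  \[ \Stiff_{\T}(\cC) \isoto \WU_{\T}(\cC). \]
  A morphism $f$ between weakly unital objects is weakly unital if and
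  only if $\Map(A,f)$ is so for all $A \in \cC$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main} and Remark~\ref{rmk:yoneda}, $j^*$
  identifies $\Stiff_{\T}(\cC)$ with the preimage of
  $\Fun(\cC^{\op},\WU_{\T}(\cS))$. The objects and morphisms in the
  image of $\Stiff_{\T}(\cC)$ are weakly unital, as we can take
  $u = s_0$. Conversely, if $f \colon X \to X'$ is weakly unital, then
  so is the induced map $\Map(A,X) \to \Map(A',X')$ for every
  $A' \to A$, since an object $x \colon A \to X_0$ is the source of
  $ux$. Applying this both to identities and to general $f$, we see that
  weakly unital objects and morphisms lie in the preimage.
\end{proof}

In particular, our two definitions of $\WU_{\T}(\cS)$ agree. Since the
Segal and $2$-Segal conditions only involve $\Tinj$,
Remark~\ref{rmk:stiffex} now gives:

\begin{cor}\label{cor:Segal}
  Let $\cC$ have finite limits. Then $j^*$ identifies the
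  $\infty$-categories of category objects, of $2$-Segal objects, and of
  dendroidal Segal objects in $\cC$ with the full subcategories of
  $\WU_{\T}(\cC)$ defined by the same conditions. \qed
\end{cor}

\begin{warning}
  A morphism between weakly unital Segal objects of $\cP(\Tinj)$ is
  weakly unital exactly when it preserves equivalences, since maps of
  Segal spaces do so. In general, however, a map of stiff simplicial
  spaces need not preserve all invertible arrows. For a non-trivial
  group $H$, the inclusion of nerves $BH \to BH \vee BH$ is an example.
\end{warning}

\section{Degeneracies in Higher Segal Objects}\label{sec:higher}

We now prove Theorem~\ref{thm:B}. The idea is that a simplicial space is
a colimit of its path spaces along face maps only, so that uniqueness of
degeneracies descends from these. In this section $\T = \simp$.

\begin{defn}
  A simplicial space $Y$ is \emph{rigid} if, for every simplicial space
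  $Z$, the map $\Map(Z,Y) \to \Map(j^*Z,j^*Y)$ is a monomorphism whose
  image contains all equivalences.
\end{defn}

Since $j^*$ is conservative, it is a subcategory inclusion on the rigid
simplicial spaces. Stiff simplicial spaces are rigid by
Theorem~\ref{thm:main}(i).

\begin{notation}
  For a simplicial or semi-simplicial space $X$ and $a,b \geq 0$, the
  iterated path space $P^{a,b}X$ is given by
  $[n] \mapsto X([a-1] \star [n] \star [b-1])$, where
  $[-1] = \emptyset$. Those with $a,b \geq 1$ form a diagram $DX$
  indexed by $\Dinjop \times \Dinjop$, namely
  \[ DX([k],[l]) := X([k] \star (-) \star [l]). \]
  The inclusions $[n] \to [k] \star [n] \star [l]$ give a natural map
  $\epsilon_X \colon \colim DX \to X$. All of this commutes with $j^*$.
\end{notation}

\begin{lemma}\label{lem:paths}
  Let $Y$ be a simplicial space. Then $\epsilon_Y$ is an equivalence. If
  $Y$ is stiff, then so is $P^{a,b}Y$ for all $a,b$.
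\end{lemma}
\begin{proof}
  For $n \geq 0$ the simplicial spaces $[k] \mapsto Y([k] \star [n])$
  and $[l] \mapsto Y([n] \star [l])$, augmented over $Y_n$, have extra
  degeneracies. Their colimit is thus $Y_n$ \cite[Lemma 6.1.3.16]{HTT},
  and by cofinality it can be computed over $\Dinjop$. Taking the
  colimit in one variable at a time gives the first claim. For the
  second, consider
  \[
    \begin{tikzcd}
      Y_{a+n+b} \arrow{r} \arrow{d}{s_{a+i}} & Y_{a+b} \arrow{r} \arrow{d}{s_a} & Y_0 \arrow{d}{s_0} \\
      Y_{a+n+1+b} \arrow{r} & Y_{a+1+b} \arrow{r} & Y_1,
    \end{tikzcd}
  \]
  where the left square is the stiffness square of $P^{a,b}Y$ at
  $([n],i)$. It is cartesian because the right square and the composite
  are stiffness squares of $Y$.
\end{proof}

\begin{propn}\label{prop:descent}
  Let $Y$ be a simplicial space such that $P^{a,b}Y$ is rigid for all
  $a,b \geq 1$. Then $Y$ is rigid. Moreover, $f \colon j^*Z \to j^*Y$
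  lifts to a simplicial map if and only if $P^{a,b}f$ does for all
  $a,b \geq 1$.
\end{propn}
\begin{proof}
  The functors $D$ and $\colim$ give a commutative diagram
  \[
    \begin{tikzcd}[column sep=small]
      \Map(Z,Y) \arrow{r} \arrow{d} & \Map(DZ,DY) \arrow{r} \arrow{d}{\mu} &
      \Map(\colim DZ, \colim DY) \arrow{d} \\
      \Map(j^*Z,j^*Y) \arrow{r} & \Map(Dj^*Z,Dj^*Y) \arrow{r} &
      \Map(\colim Dj^*Z, \colim Dj^*Y).
    \end{tikzcd}
  \]
  By Lemma~\ref{lem:paths}, $\epsilon$ is an equivalence at $Z$, $Y$,
  $j^*Z$ and $j^*Y$. Both horizontal composites are thus equivalences,
  and the left vertical map is a retract of $\mu$.

  Writing spaces of natural transformations as ends, $\mu$ is the limit
  of the maps
  \[ \Map(DZ(p),DY(q)) \to \Map(j^*DZ(p),j^*DY(q)) \]
  over the twisted arrows $p \to q$ of $\Dinjop \times \Dinjop$. These
  are monomorphisms since $DY(q)$ is rigid. Hence $\mu$ is a
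  monomorphism, and a natural transformation is in its image if its
  value at each $p \to q$ lifts. That value is the component at $p$
  followed by the simplicial map $DY(p) \to DY(q)$, so it suffices that
  all components lift.

  It follows that the left vertical map is a monomorphism, and that $f$
  is in its image exactly when $Df$ is in the image of $\mu$, that is,
  when all $P^{a,b}f$ with $a,b \geq 1$ lift. If $f$ is an equivalence,
  then so are these maps, and they lift by rigidity.
\end{proof}

\begin{cor}\label{cor:rigid}
  If $P^{a,b}Y$ is stiff for some $a,b \geq 0$, then $Y$ is rigid.
\end{cor}
\begin{proof}
  Consider the statement that $P^{a',b'}Y$ is rigid for all
  $a',b' \geq r$. It holds for $r = \max(a,b)$ by Lemma~\ref{lem:paths}.
  If it holds for some $r \geq 1$, then it holds for $r-1$, by
  Proposition~\ref{prop:descent} applied to each $P^{a',b'}Y$. Hence it
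  holds for $r = 0$.
\end{proof}

\begin{cor}\label{cor:image}
  The functor $j^*$ identifies the simplicial spaces $Y$ such that
  $P^{1,1}Y$ is stiff with the subcategory of $\cP(\Dinj)$ that has
  \begin{itemize}
  \item as objects those $X$ such that $DX$ factors through
    $\WU_{\simp}(\cS)$ and $\epsilon_X$ is an equivalence,
  \item as morphisms those $f$ such that $P^{a,b}f$ is weakly unital for
    all $a,b \geq 1$.
  \end{itemize}
\end{cor}
\begin{proof}
  The functor is a subcategory inclusion by Corollary~\ref{cor:rigid}.
  The conditions on objects are necessary by Lemma~\ref{lem:paths}. If
  they hold, then $DX$ lifts to a diagram of simplicial spaces by
  Theorem~\ref{thm:main}, and its colimit $Y$ satisfies $j^*Y \simeq X$;
  here $P^{1,1}Y$ is stiff by Lemma~\ref{lem:stiff}(ii). The description
  of the morphisms follows from Proposition~\ref{prop:descent} and
  Theorem~\ref{thm:main}(i).
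\end{proof}

We recall the higher Segal conditions in the form that suits our purpose;
compare \cite[\S\S 1--2]{Pog}.

\begin{defn}\label{defn:dSegal}
  Let $a,b \in \{0,1\}$ and $m \geq 0$ be such that
  $d := 2m+a+b-1$ is positive. For $n \geq d$, let $K_n$ be the
  simplicial complex on $[n]$ whose maximal simplices are the disjoint
  unions of $m$ pairs $\{i,i+1\}$, the set $\{0\}$ if $a = 1$, and the
  set $\{n\}$ if $b = 1$. A simplicial or semi-simplicial object $X$
  such that
  \[ X_n \isoto \lim_{\emptyset \neq I \in K_n} X_I \]
  for all $n \geq d$ is called \emph{lower $d$-Segal} if $b = 0$, and
  \emph{upper $d$-Segal} if $b = 1$.
\end{defn}

By Gale's evenness criterion \cite[Theorem 0.7]{Zie}, $K_n$ is the lower
or upper boundary of a cyclic polytope of dimension $d+1$ (or a single
simplex, if $n = d$). It thus triangulates a convex polytope of
dimension $d$, and so is contractible. The conditions listed in
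Theorem~\ref{thm:B}(i) are exactly those with $m \leq 1$. For the others
we use an Eilenberg--Mac\,Lane complex; the higher Segal properties of
these are studied in \cite{DJW}, but we verify what we need directly.

\begin{propn}\label{prop:counter}
  Let $E = K(\Z,2)$ be the simplicial set of normalized cocycles,
  $E_n = Z^2(\Delta^n;\Z)$. Then $E$ satisfies every higher Segal
  condition with $m \geq 2$, and $j^*E$ has an automorphism $t$ that is
  not a simplicial map.
\end{propn}
\begin{proof}
  For $m \geq 2$ the complex $K_n$ contains every edge of $\Delta^n$.
  Indeed, the interval $\{a,\ldots,n-b\}$ has at least $2m \geq 4$
  elements, so any two of these lie in a disjoint union of two adjacent
  pairs. This can be enlarged to a disjoint union of $m$ adjacent pairs
  by repeatedly adding the two smallest missing elements of the
  interval. Thus $K_n$ and $\Delta^n$ are contractible complexes with
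  the same cochain groups $C^0$ and $C^1$, and for both of them the
  coboundary identifies $C^1/\delta C^0$ with the $2$-cocycles. Hence
  \[ E_n \to Z^2(K_n;\Z) = \lim_{\emptyset \neq I \in K_n} E_I \]
  is a bijection.

  An element of $E_n$ is a function on the triples $p < q < r$ in $[n]$
  that satisfies the cocycle identity. The constant function $1$ is such
  a function, and it is preserved by all face maps. Adding it defines an
  automorphism $t$ of $j^*E$. This moves $0 \in E_2 = \Z$, which is the
  only degenerate $2$-simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Suppose a simplicial space $Y$ satisfies the condition given by $a$,
  $b$ and $m \leq 1$. If $m = 0$, this says that $P^{a,b}Y$ is constant.
  If $m = 1$, then $K_n$ is the join of the spine of $\{a,\ldots,n-b\}$
  with the simplex on the remaining vertices, and the condition says
  that $P^{a,b}Y$ is a Segal space. In both cases $P^{a,b}Y$ is stiff,
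  so $Y$ is rigid by Corollary~\ref{cor:rigid}. Together with
  Remark~\ref{rmk:yoneda}, this shows that (i) implies (ii). Clearly
  (ii) implies (iii), and if (i) fails then so does (iii), by
  Proposition~\ref{prop:counter}.
\end{proof}

In the positive cases $P^{1,1}Y$ is stiff by Lemma~\ref{lem:paths}. The
subcategory in Theorem~\ref{thm:B} is therefore obtained by imposing the
given Segal condition in Corollary~\ref{cor:image}, and using
Remark~\ref{rmk:yoneda} for general $\cC$. In the negative cases the
failure of uniqueness also obstructs existence:

\begin{cor}\label{cor:noext}
  There is a semi-simplicial space $X$ that satisfies every higher Segal
  condition with $m \geq 2$, in which all horns have fillers up to
  homotopy and every object carries a coherent idempotent, but which
  does not extend to a simplicial space.
\end{cor}
\begin{proof}
  Let $\Z$ act on $j^*E$ through $t$, and let $X := (j^*E)_{h\Z}$ be the
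  levelwise homotopy orbits. Taking homotopy orbits is the functor
  $\Fun(B\Z,\cS) \simeq \cS_{/B\Z} \to \cS$, so it preserves weakly
  contractible limits, as well as surjections on components. Since horns
  and the complexes $K_n$ are contractible, $X$ inherits horn fillers
  and the Segal conditions from the Kan complex $E$. The space $X_0$ is
  connected, and the zero cocycles give a coherent idempotent. But
  $X_0 \simeq B\Z$ is not a retract of $X_2 \simeq \Z_{h\Z} \simeq *$.
\end{proof}

\begin{remark}
  In particular, $X$ has inner horn fillers and an idempotent
  equivalence, in the horn-filling sense, at each object. It is thus a
  quasi-unital inner Kan space as defined in \cite{Old}, and Steimle's
  existence theorem \cite[Theorem 1.2]{Ste} does not extend to these.
\end{remark}

\section{Weakly Unital Category Objects}\label{sec:nfold}

It remains to prove Theorem~\ref{thm:C}. We will add degeneracies in one
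direction at a time, so the main point is that the new degeneracies
respect identities in the other directions. Throughout, $\cC$ is an
$\infty$-category with finite limits.

\begin{defn}
  Let $\Cat^n(\cC) \subseteq \Fun((\Dop)^n,\cC)$ be the full subcategory
  of \emph{$n$-uple category objects}, that is, functors that are Segal
  in each variable. Their non-unital versions are defined using
  $(\Dinjop)^n$. A non-unital $n$-uple category object $X$ is
  \emph{weakly unital} if all the semi-simplicial objects
  $X_{k_1,\ldots,\bullet,\ldots,k_n}$ and all face maps between them are
  weakly unital. A morphism is weakly unital if it is so on each of
  these semi-simplicial objects. We denote the resulting subcategory by
  $\Cat^n_{\wu}(\cC)$.
\end{defn}

\begin{propn}\label{prop:EH}
  Suppose the restriction $\overline{X}$ of
  $X \colon \Dop \times \Dinjop \to \cC$ to $(\Dinjop)^2$ lies in
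  $\Cat^2_{\wu}(\cC)$. Then the degeneracies
  $X_{k-1,\bullet} \to X_{k,\bullet}$ are weakly unital.
\end{propn}
\begin{proof}
  By Corollary~\ref{cor:general} we may assume $\cC = \cS$. By
  Theorem~\ref{thm:main}, $\overline{X}$ also has an extension $X'$ to
  $\Dinjop \times \Dop$. We write $s^h$ and $s^v$ for the degeneracies
  induced by $[1] \to [0]$ in $X$ and $X'$, respectively.

  An arrow of
  $X_{k,\bullet} \simeq X_{1,\bullet} \times_{X_{0,\bullet}} \cdots
  \times_{X_{0,\bullet}} X_{1,\bullet}$ is invertible if its images in
  all the terms are, since the spaces $L_{S,c}$ commute with limits. A
  degeneracy followed by the projection to one term is a composite of
  face maps, possibly followed by
  $s^h \colon X_{0,\bullet} \to X_{1,\bullet}$. By
  Lemma~\ref{lem:stiff}(i) it is thus enough to show that $s^hs^vx$ is
  invertible in $X_{1,\bullet}$ for every $x \in X_{0,0}$. We will show
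  that it is equivalent to the invertible arrow $s^vs^hx$.

  Restricting a grid to its horizontal and vertical lines gives a map
  $\overline{X} \to B$, where
  \[ B_{k,l} := (X_{k,0})^{l+1} \times_{(X_{0,0})^{(k+1)(l+1)}} (X_{0,l})^{k+1}. \]
  The three terms are the $0$-coskeleta of $\overline{X}$ in one or both
  variables. Hence $B$ is Segal in each variable, the map
  $\overline{X} \to B$ extends to both $\Dop \times \Dinjop$ and
  $\Dinjop \times \Dop$ (using $X$ and $X'$), and for limits over
  injective maps we have
  \[ \lim B \simeq \lim \overline{X}_{\bullet,0} \times_{X_{0,0}}
     \lim \overline{X}_{0,\bullet}. \]

  The iterated degeneracies of $x$ in $X'$ form a point of
  $\lim \overline{X}_{0,\bullet}$. As $[0]$ is initial in $\Dop$, this
  determines a map $\alpha \colon * \to X$ from the terminal diagram,
  with $\alpha_{1,1} = s^hs^vx$. Symmetrically we get
  $\beta \colon * \to X'$ with $\beta_{1,1} = s^vs^hx$. Both take the
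  values $x$, $s^hx$ and $s^vx$ in degrees $(0,0)$, $(1,0)$ and $(0,1)$.
  Their images in $\lim B$ therefore lie over $x$ in the subspace
  \[ \Un(\overline{X}_{\bullet,0}) \times_{X_{0,0}} \Un(\overline{X}_{0,\bullet}). \]
  By Proposition~\ref{prop:units} this subspace projects by an
  equivalence to $X_{0,0}$, so the two images are equivalent.

  Let $M$ be the fibre of $\overline{X} \to B$ at this common point. It
  is Segal in each variable, and $M_{k,0} \simeq M_{0,l} \simeq *$, so
  $M_{k,l} \simeq (M_{1,1})^{kl}$. The inner faces of $M_{2,1}$ and
  $M_{1,2}$ define two binary operations on $\pi_0M_{1,1}$, and
  $M_{2,2}$ shows that they satisfy the interchange law. Computing $M$
  using $\alpha$, we see that it extends to $\Dop \times \Dinjop$, so
  the first operation has a two-sided unit, which maps to
  $\alpha_{1,1}$ in $\pi_0X_{1,1}$. Using $\beta$, the second has a
  two-sided unit that maps to $\beta_{1,1}$. The two units coincide by
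  the Eckmann--Hilton argument, so $\alpha_{1,1} \simeq \beta_{1,1}$.
\end{proof}

\begin{thm}\label{thm:nuple}
  Restriction to $(\Dinjop)^n$ gives an equivalence
  \[ \Cat^n(\cC) \isoto \Cat^n_{\wu}(\cC). \]
\end{thm}
\begin{proof}
  Let $\mathcal{A}_r$ be the preimage of $\Cat^n_{\wu}(\cC)$ in
  $\Fun((\Dop)^r \times (\Dinjop)^{n-r},\cC)$. Then
  $\mathcal{A}_0 = \Cat^n_{\wu}(\cC)$, and $\mathcal{A}_n = \Cat^n(\cC)$
  by Corollary~\ref{cor:Segal}. Fix $r < n$, and let
  $\mathcal{I} = (\Dop)^r \times (\Dinjop)^{n-r-1}$ index the variables
  other than the $(r+1)$st. Corollary~\ref{cor:general} gives an
  equivalence
  \[ \Fun(\mathcal{I},\Stiff_{\simp}(\cC)) \isoto
     \Fun(\mathcal{I},\WU_{\simp}(\cC)). \]
  The target contains $\mathcal{A}_r$ as a subcategory: the morphisms of
  $\mathcal{I}$ are generated by faces, which act by weakly unital maps
  by definition, and degeneracies, which do so by
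  Proposition~\ref{prop:EH}. Since category objects are stiff, the
  preimage of $\mathcal{A}_r$ is $\mathcal{A}_{r+1}$. Thus
  $\mathcal{A}_{r+1} \to \mathcal{A}_r$ is an equivalence for each $r$.
\end{proof}

Recall that $X \in \Cat^n(\cC)$ is an \emph{$n$-fold Segal object}
\cite{Bar} if $X_{k_1,\ldots,k_{i-1},0,\bullet,\ldots,\bullet}$ is
constant for all $i$ and all $k_1,\ldots,k_{i-1}$. This condition
defines full subcategories $\Seg^n(\cC) \subseteq \Cat^n(\cC)$ and
$\Seg^n_{\wu}(\cC) \subseteq \Cat^n_{\wu}(\cC)$. For $n = \infty$ we
take the limit over $n$ along evaluation of the last variable at $[0]$;
equivalently, we use sequences $(k_1,k_2,\ldots)$ that are eventually
zero.

\begin{cor}\label{cor:nfold}
  For $1 \leq n \leq \infty$, restriction gives an equivalence
  \[ \Seg^n(\cC) \isoto \Seg^n_{\wu}(\cC). \]
\end{cor}
\begin{proof}
  A multisimplicial or multi-semi-simplicial object is constant exactly
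  when its face maps are equivalences. For finite $n$ the claim is
  therefore a restriction of Theorem~\ref{thm:nuple}, and the case
  $n = \infty$ follows by passing to the limit.
\end{proof}

For $\cC = \cS$ this is Theorem~\ref{thm:C}, by
Remark~\ref{rmk:invSegal} and the warning at the end of
Section~\ref{sec:main}.

\begin{remark}\label{rmk:compare}
  Quasi-unital $n$-uple category objects are defined inductively in
  \cite{Hau}. A quasi-unit in one direction must therefore be given as a
  morphism of $(n-1)$-uple objects, coherently compatible with all their
  faces, and must itself preserve quasi-units in the other directions.
  Theorem~\ref{thm:nuple} shows that neither has to be arranged, and
  that in spaces the identities need not be chosen continuously either.

  In particular, a non-unital Segal space that is quasi-unital in the
  pointwise sense of Harpaz \cite{Har} is quasi-unital in the sense of
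  Haugseng, whether or not it is complete, contrary to the expectation
  in \cite[Warning 4.22]{Hau}. This consequence for $n = 1$ is close to
  Kraus's theorem \cite{Kra} that idempotent equivalences in a
  semi-Segal type are unique, and we make no claim of priority for it.
  Proposition~\ref{prop:units} can be read as a fully coherent form of
  that theorem which does not need the Segal condition.
\end{remark}

\end{document}
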